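\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}

\title{The Planar Slope Number Is Superlinear\\ in the Maximum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{planar slope number} of a planar graph is the least number of edge slopes in a crossing-free straight-line drawing of it. It is bounded by a function of the maximum degree~$\Delta$, and $O(\Delta)$ slopes are known to suffice for graphs of treewidth two, and for all planar graphs if each edge may bend once. The best lower bound for straight-line drawings has been $3\Delta-6$ since the work of Keszegh, Pach, and P\'alv\"olgyi in 2010.

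We show that no linear number of slopes suffices. For every large $\Delta$, we construct a planar 3-tree of maximum degree at most $\Delta$ that needs $\Omega(\Delta\log\log\log\log\Delta)$ slopes, however the slopes and the embedding are chosen. The obstruction is geometric: the same graphs can be oriented as upward plane digraphs that have a combinatorially consistent assignment of only $6\Delta$ slopes.
\end{abstract}

\section{Introduction}

A drawing of a graph looks simpler when its edges run in few directions. Circuit layouts and transit maps are designed in this way, and they have motivated the question of how many slopes a graph requires. A vertex of degree $\Delta$ already requires $\lceil\Delta/2\rceil$ slopes. In this paper, we ask whether, for planar graphs, this trivial bound is always correct up to a constant factor. We first review what is known and then describe our answer.

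\paragraph{Planar Slope Number.}
The slope number was introduced by Wade and Chu~\cite{WC94}. If crossings are allowed, it is unbounded already for maximum degree five~\cite{BMW06,PP06}. Dujmovi\'c, Eppstein, Suderman, and Wood~\cite{DESW07} asked whether the \emph{planar} slope number is bounded in terms of $\Delta$. Keszegh, Pach, and P\'alv\"olgyi~\cite{KPP13} proved that it is at most $2^{O(\Delta)}$. They also gave a lower bound of $3\Delta-6$ and pointed out that they could not find a superlinear one. To our knowledge, their lower bound has not been improved since.

Linear upper bounds hold in many special cases. Knauer, Micek, and Walczak~\cite{KMW14} proved one for outerplanar graphs, Lenhart, Liotta, Mondal, and Nishat~\cite{LLMN13} for partial 2-trees, and Chaplick, Da~Lozzo, Di~Giacomo, Liotta, and Montecchiani~\cite{CDDLM24} for Halin graphs. With one bend per edge, $\Delta-1$ slopes suffice for every planar graph with $\Delta\ge4$~\cite{ABLM19}; see~\cite{BKKP26} for recent work on this model. For straight-line drawings of planar partial 3-trees, Jel\'inek et al.~\cite{JJKLTV13} obtained the bound $O(\Delta^5)$.

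\paragraph{Slopes and Angles.}
The closest earlier lower bound concerns angles. Garg and Tamassia~\cite{GT94} constructed planar graphs whose planar straight-line drawings all have an angle of size $O(\sqrt{\log\Delta/\Delta^3})$. These graphs need superlinearly many slopes if the slopes must be \emph{equally spaced}. This says nothing about the planar slope number, since a set of slopes may accumulate at many places and on many scales.

Angles can also be measured combinatorially, by the number of slopes that they contain. Klawitter and Zink~\cite{KZ23} use this idea for upward planar drawings. They call an assignment of slopes to edges \emph{consistent} if it respects the order of the edges around each vertex. They show that a consistent assignment is all that is needed to draw a tree, and they use such assignments to draw cactus digraphs. For outerplanar digraphs, they prove that testing for a drawing with three slopes is NP-hard.

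\paragraph{Contribution.}
We prove that the planar slope number is not $O(\Delta)$. More precisely, there is a constant $c>0$ such that, for every large $\Delta$, some planar 3-tree of maximum degree at most $\Delta$ needs at least
\[
\Delta\cdot 2^{\,c\sqrt{\log\log\log\log\Delta}}
\]
slopes (Theorem~\ref{thm:main}). Hence three is the smallest treewidth at which a linear bound fails, and straight-line drawings need asymptotically more slopes than drawings with one bend per edge. Table~\ref{tab} compares this with the published bounds. We also show that consistent slope assignments cannot detect the lower bound (Section~\ref{sec:upward}).

\begin{table}[t]
\centering
\begin{tabular}{@{}l|ll@{}}
Graph class & lower bound & upper bound\\
\midrule
Partial 2-trees & $\Delta$ \cite{LLMN13} & $2\Delta$ \cite{LLMN13}\\
Planar 3-trees & $\omega(\Delta)$ (Theorem~\ref{thm:main}) & $O(\Delta^5)$ \cite{JJKLTV13}\\
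Planar & $\omega(\Delta)$ (Theorem~\ref{thm:main}); previously $3\Delta-6$ \cite{KPP13} & $2^{O(\Delta)}$ \cite{KPP13}\\
Planar, one bend per edge & $\frac34(\Delta-1)$ \cite{KPP13} & $\Delta-1$ \cite{ABLM19}
\end{tabular}
\caption{Worst-case number of slopes in planar drawings of graphs of maximum degree $\Delta$.}
\label{tab}
\end{table}

The proof works as follows. Suppose that a drawing uses $Nd$ slopes, and place a \emph{landmark} after every $d$-th of them. Then there are only $N$ landmarks, and every angle with $d$ edges inside contains one. We consider a fixed \emph{pattern} of nested triangles with a common apex and pad its other angles with $d$ edges each. The idea of playing padded angles against nested triangles at one vertex goes back to Garg and Tamassia~\cite{GT94}. We show that, wherever the landmarks lie, the edges at the apex cannot be placed arbitrarily: in every arc of directions, some placement is forbidden. The core of this is a statement about labeled binary trees (Section~\ref{sec:trees}), which we then transfer to drawings (Section~\ref{sec:patterns}). Finally, we force a forbidden placement to occur (Section~\ref{sec:graphs}). An apex of degree about $d$ uses a $1/N$ fraction of all slopes, so on some scale its edges are spread almost evenly among the slopes. A random hierarchy of patterns around the apex then contains one in a forbidden position.

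\section{Notation and Terminology}

All graphs are finite and simple. We write $\log$ for the binary logarithm and $\log^{(4)}$ for its fourth iterate.

\paragraph{Graph Classes.}
A \emph{plane 3-tree} is obtained from a triangle by repeatedly inserting a vertex into an inner face and joining it to the three corners of that face. Its underlying graph is a \emph{planar 3-tree}. A planar 3-tree is a triangulation, so by Whitney's theorem all its planar drawings have the same cyclic orders of edges around the vertices, up to reflection. Any face may be the outer face.

\paragraph{Directions.}
A \emph{direction} is a line through the origin, or an angle modulo $\pi$. Directions form a circle, which we orient counterclockwise. Once linear coordinates $(X,Y)$ are fixed, we identify a direction with its slope $Y/X\in\mathbb R\cup\{\infty\}$. An angle of a triangle \emph{contains} a direction if a ray of this direction from the corner runs through the interior of the triangle. A \emph{gap} of a finite set of reals or directions is an open interval or arc between two consecutive elements.

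\paragraph{Words.}
We describe binary trees by words over the alphabet $\{\sL,\sR\}$. The \emph{children} of a word $w$ are $w\sL$ and $w\sR$. A \emph{run} is a maximal subword of consecutive equal letters. We denote by $W(b,h)$ the set of words of length at most $h$ whose runs all have length at most $b$. This set contains the empty word and is closed under taking prefixes.

\section{Labeled Binary Trees}
\label{sec:trees}

In this section, we study a one-dimensional problem. A real number is repeatedly replaced by two new ones, one a short step to the right and one a much longer step to the left, and each step has to pass a landmark. We show that this needs many landmarks, unless the ratio of the two step lengths is roughly matched by a ratio of distances between landmarks.

Fix reals $\beta\ge\alpha\ge1$ and let $F\subset\mathbb R$ be finite. A \emph{$(b,h)$-labeling over $F$} assigns a real number $z(w)$ to every word of $W(b,h)$ and to every child of such a word, so that the following holds for all $w\in W(b,h)$.
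\begin{itemize}
\item[(L1)] We have $z(w\sR)<z(w)<z(w\sL)$ and $z(w)\notin F$. Each of the open intervals $(z(w\sR),z(w))$ and $(z(w),z(w\sL))$ contains a point of $F$.
\item[(L2)] The step lengths $\delta(w)=z(w\sL)-z(w)$ and $\eta(w)=z(w)-z(w\sR)$ satisfy $\alpha\le\eta(w)/\delta(w)\le\beta$.
\end{itemize}
We call $F$ \emph{separated} if no quotient of two positive distances between points of $F$ lies in $[\alpha/2,\beta^4]$. Subsets of separated sets are separated.

\begin{lemma}\label{lem:tree}
Let $\beta\ge\alpha\ge3N$, and let $F$ be a separated set of at most $N$ reals. If there is a $(2j+1,(7N)^j)$-labeling over $F$, then $|F|\ge2^{j+1}$.
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=0$, apply (L1) to the empty word. Now let $j\ge1$, and set $b=2j+1\ge3$, $h=(7N)^{j-1}$, and $t=h+6$. Note that $Nt\le(7N)^j$. We will find two disjoint subsets of $F$ that each carry a $(b-2,h)$-labeling.

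\medskip\noindent\emph{Clusters.}
Let $I_i$ be the shortest interval with endpoints in $F$ that contains $z(w)$ for all $w\in W(b,i)$. It exists by (L1). The $N$ intervals $I_0,I_t,\dots,I_{(N-1)t}$ are nested, and each spans between $1$ and $N-1$ gaps of $F$. Hence $I_i=I_{i+t}$ for some $i\le(N-2)t$. Call this interval $I$ and its length $\lambda$.

Since $F$ is separated, each gap of $F$ in $I$ is either \emph{long}, of length more than $2\lambda/\alpha$, or \emph{short}, of length less than $\lambda/\beta^4$. Removing the long gaps from $I$ leaves closed intervals, possibly single points, which we call \emph{clusters}. Every cluster has length at most $\kappa=N\lambda/\beta^4$, and
\begin{equation}\label{eq:kappa}
(\beta^2+2\beta)\kappa\le 3N\lambda/\beta^2\le\lambda/\alpha .
\end{equation}

Call a word $w\in W(b,i+t-2)$ \emph{calm} if it does not end with a run of length $b$. We need three facts.

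\begin{itemize}
\item[(A)] \emph{If $w$ is calm, then $\delta(w)\le\lambda/\alpha$ and $z(w\sL)$ lies in a cluster, denoted by $C(w)$. If moreover $z(w)$ lies in a cluster, then this cluster is $C(w)$, and $\eta(w)\le\beta\kappa$.}

The words $w$, $w\sL$, $w\sR$, and $w\sL\sR$ belong to $W(b,i+t)$, so their labels lie in $I$. Thus $\eta(w),\eta(w\sL)\le\lambda$, and (L2) gives $\delta(w),\delta(w\sL)\le\lambda/\alpha$. By (L1), the gap containing $z(w\sL)$ has length at most $\delta(w)+\delta(w\sL)$, so it is short. Distinct clusters are more than $2\lambda/\alpha$ apart. Hence a cluster containing $z(w)$ equals $C(w)$, and then $\delta(w)\le\kappa$ and $\eta(w)\le\beta\kappa$.

\item[(B)] \emph{If $C$ is a cluster, $v\in W(b,i+t)$, and $\min C-\beta\kappa\le z(v)<\min C$, then $z(v\sL)>\max C$.}

Since $z(v)\in I$, there is a long gap immediately to the left of $C$. It contains $z(v)$ by~\eqref{eq:kappa}, and $z(v\sR)$ lies to the left of it by (L1). Thus $\eta(v)>2\lambda/\alpha-\beta\kappa\ge(\beta^2+\beta)\kappa$, and (L2) gives $\delta(v)>(\beta+1)\kappa$.

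\item[(C)] \emph{If $w$ and $w\sR$ are calm and $z(w)$ lies in a cluster $C$, then $z(w\sR)\in C$.}

Otherwise, (A) shows that (B) applies to $v=w\sR$. Then $\max C<z(v\sL)<\min C+\lambda/\alpha$. So $z(v\sL)$ lies in no cluster, which contradicts (A).
\end{itemize}

\noindent\emph{Two clusters are reached.}
We claim that $C(w)$ takes at least two values on the calm words of length at most $i+2$. Suppose that it always equals $C$.

First, every $u\in W(b,i+1)$ satisfies $z(u)\le\max C$. Indeed, if $u$ is calm, then $z(u)<z(u\sL)\in C$. If $u$ ends with $\sR^b$, then $u\sL$ is calm and $z(u)<z(u\sL\sL)\in C$. If $u$ ends with $\sL^b$, then its parent is calm and $z(u)\in C$.

As $\kappa<\lambda$, the minimality of $I=I_i$ now yields a word $u\in W(b,i)$ with $z(u)<\min C$. Choose $u$ as short as possible. Then $u$ does not end with $\sL$. By (L1), the label $z(u\sR)$ lies beyond the long gap to the left of $C$, so $z(u\sR)<\min C-2\lambda/\alpha$. If $u\sR$ were calm, then (A) would give $C(u\sR)\ne C$. Hence $u\sR$ is not calm, which means that $u$ ends with a run $\sR^{b-1}$ or $\sR^b$. Since $b\ge3$, it follows that $u=w\sR$ for a calm word $w$. We have $z(w)\in C$ by the choice of $u$ and the previous paragraph. Now (A) and (B) give $z(u\sL)>\max C$. This contradicts the previous paragraph, because $u\sL\in W(b,i+1)$. The claim follows.

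\medskip\noindent\emph{Each reached cluster carries a labeling.}
Let $w$ be calm and of length at most $i+2$. We first find a calm word $r$ of length at most $i+4$ such that $z(r)\in C(w)$ and the last run of $r$ has length one. If $w\sL$ is calm, then $r=w\sL\sR$ works by (C). Otherwise $w$ ends with the run $\sL^{b-1}$, so its parent is calm. By (A), the label $z(w)$ lies in a cluster, and this cluster is $C(w)$. Then $r=w\sR$ works by (C).

For every $u\in W(b-2,h)$, the word $ru$ is calm: all runs that involve letters of $u$ have length at most $b-1$, and $ru$ has length at most $i+4+h=i+t-2$. By (A), (C), and induction on the length of $u$, all labels $z(ru)$ lie in $C(w)$. The two points of $F$ next to $z(ru)$ therefore belong to $C(w)$ as well. Hence $u\mapsto z(ru)$ is a $(b-2,h)$-labeling over $F\cap C(w)$, and the induction hypothesis gives $|F\cap C(w)|\ge2^j$. This holds for two different clusters, so $|F|\ge2^{j+1}$.
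\end{proof}

\section{Patterns}
\label{sec:patterns}

We now turn Lemma~\ref{lem:tree} into a statement about drawings. Fix an integer $N\ge16$ and set
\[
j=\lfloor\log N\rfloor,\qquad b=2j+1,\qquad h=(7N)^j,\qquad W=W(b+3,h+3).
\]

The \emph{pattern} $\Pi$ is the following outerplanar graph with linearly ordered vertices. Start with one edge, indexed by the empty word. For each $w\in W$, in order of length, let $pq$ with $p<q$ be the edge indexed by $w$. Add a vertex $x$ between $p$ and $q$, the edge $px$ with index $w\sL$, and the edge $xq$ with index $w\sR$. We call $pxq$ the \emph{triangle of $w$}. Since runs are bounded, each vertex plays the role of $p$ in at most $b+4$ triangles, the role of $q$ in at most $b+4$, and the role of $x$ in at most one. The pattern has $P=|W|+2$ vertices, and $N\le P\le2^{h+5}$. We set
\[
M=2^{P^{N^5}}.
\]

A \emph{drawing of $\Pi$} places the vertices and one more point $a$, the \emph{apex}, in the plane. We require that for the triangle $pxq$ of each $w\in W$, the triangle $apq$ is oriented counterclockwise and has $x$ in its interior. The segments from $a$ to the $P$ vertices are the \emph{spokes}. They appear in counterclockwise order and span an angle of less than~$\pi$.

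Let $F$ be a set of $N$ directions, the \emph{landmarks}. A drawing of $\Pi$ is \emph{$F$-fat} if no edge of $\Pi$ has its direction in $F$ and, in every triangle $pxq$, both the angle at $p$ and the angle at $q$ contain a landmark. We want to choose the directions of the spokes so that no drawing is $F$-fat.

\subsection{Choosing the Spokes}

We select directions whose slopes grow quickly, but at a rate that does not occur among the landmarks.

\begin{lemma}\label{lem:select}
Let $T\ge2$ and $0<\theta_1<\dots<\theta_r$. Among any $T^{r+1}$ distinct reals, there are $T$ whose pairwise distances all lie in the same one of the intervals $(0,\theta_1),[\theta_1,\theta_2),\dots,[\theta_r,\infty)$.
\end{lemma}

\begin{proof}
For $r=0$, there is only one interval. For $r\ge1$, cover the numbers greedily from left to right by intervals $[y,y+\theta_r)$ that start at one of the numbers. If at least $T$ intervals are used, take $T$ of their left endpoints. Otherwise, one interval contains at least $T^r$ numbers. Their distances are less than $\theta_r$, and we apply induction with $\theta_1,\dots,\theta_{r-1}$.
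\end{proof}

The first step of the next proof is the known fact that a long sequence of reals has a subsequence that grows quickly after a projective transformation; see Bukh and Matou\v{s}ek~\cite{BM14}.

\begin{lemma}\label{lem:normal}
Let $F$ be a set of $N$ directions, and let $y_0,\dots,y_M$ be distinct directions in counterclockwise order that span an angle of less than $\pi$. There are positively oriented linear coordinates, a subsequence of the $y_i$ with slopes $0<u_1<\dots<u_{2P}<\infty$, and reals $\beta\ge\alpha\ge3N$ with the following properties.
\begin{itemize}
\item[(i)] We have $2\alpha\le u_{t'}/u_t\le\beta/2$ for all $t<t'$.
\item[(ii)] Every landmark $f$ is either \emph{flat}, that is, $|f|\le u_1/10$, or \emph{steep}, that is, $|f|\ge10u_{2P}$.
\item[(iii)] The set of slopes of the flat landmarks is separated, and so is the set of reciprocal slopes of the steep landmarks.
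\end{itemize}
\end{lemma}

\begin{proof}
Let $g=\lceil\log(12N)\rceil$ and $L=(N+1)\bigl((2P)^{4N^4+1}+2\bigr)$. Since $g\le N\le P$ and $N\ge16$, we have $2gL\le P^{8N^4+6}\le\log M$.

Start with coordinates in which the slopes $y_0<\dots<y_M$ are finite, and let $Z_0$ be the set of these slopes. Given $Z_i$, let $\ell_i$ be the length of its convex hull, and cut the hull into two closed halves. Let $Z_{i+1}$ consist of the points of $Z_i$ in a half that contains at least half of them, and let $e_i$ be the endpoint of the hull in the other half. All of $Z_0,\dots,Z_{2gL}$ have at least two points. For a fixed $y\in Z_{2gL}$, we have $\ell_i/2\le|e_i-y|\le\ell_i$ and $\ell_{i+1}\le\ell_i/2$ for all $i<2gL$. Hence the distances from $y$ to $e_0,e_g,\dots,e_{(2L-1)g}$ decrease by a factor of at least $2^{g-1}\ge6N$ in each step.

At least $L$ of these points lie on the same side of $y$. If they are larger than $y$, we transform slopes by $s\mapsto s-y$, and otherwise by $s\mapsto1/(y-s)$. Both maps come from linear maps of determinant one. In the new coordinates, we have a subsequence of $L$ positive increasing slopes whose consecutive quotients are at least $6N$.

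The absolute values of the $N$ landmarks cut this subsequence into at most $N+1$ parts. Take a largest part and discard its first and last element. At least $(2P)^{4N^4+1}$ slopes remain, and (ii) holds for any choice of $2P$ of them.

Let $\Sigma$ be the set of logarithms of all quotients of distances that are larger than $1$ and occur within one of the two sets in (iii). Then $|\Sigma|\le2N^4$. Apply Lemma~\ref{lem:select} to the logarithms of the remaining slopes, with $T=2P$ and the thresholds $\sigma/6$ and $3\sigma$ for $\sigma\in\Sigma$. This yields $u_1,\dots,u_{2P}$. Let $A$ and $B$ be the smallest and the largest distance between their logarithms. Then $B\ge(2P-1)A>18A$, so $[A,B]$ is not contained in any interval $[\sigma/6,3\sigma)$. As $[A,B]$ lies in one of the intervals of Lemma~\ref{lem:select}, it is disjoint from all of them. Thus every $\sigma\in\Sigma$ satisfies $\sigma\le A/3$ or $\sigma>6B$.

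Set $\alpha=2^{A-1}$ and $\beta=2^{B+1}$. Then (i) holds, and $\alpha\ge3N$ because $A\ge\log(6N)$. In particular $A>6$, so the interval $[\alpha/2,\beta^4]=[2^{A-2},2^{4B+4}]$ lies in $(2^{A/3},2^{6B})$. This proves (iii).
\end{proof}

\subsection{Forbidden Placements}

Let $c_1,\dots,c_M$ be consecutive open arcs of directions, in counterclockwise order and of total angle less than $\pi$. We call them \emph{cells}. A set of $P$ cells is \emph{forbidden} if there is no $F$-fat drawing of $\Pi$ in which, for $t=1,\dots,P$, the direction of the $t$-th spoke lies in the $t$-th cell of the set.

\begin{lemma}\label{lem:forbidden}
For any $N$ landmarks and any $M$ cells, some set of $P$ cells is forbidden.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:normal} to the $M+1$ endpoints of the cells. For $t=1,\dots,P$, choose a cell between $u_{2t-1}$ and $u_{2t}$. Suppose that an $F$-fat drawing has its spokes in these cells.

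We use the coordinates of Lemma~\ref{lem:normal} with the apex as the origin. After a half-turn, if necessary, every vertex $v=(X_v,Y_v)$ lies in the open positive quadrant. Its spoke has slope $s_v=Y_v/X_v\in[u_1,u_{2P}]$, and (i) gives
\begin{equation}\label{eq:spokes}
2\alpha\le s_{v'}/s_v\le\beta/2\qquad\text{for all vertices }v<v'.
\end{equation}

\medskip\noindent\emph{Flat and steep edges.}
Let $m(w)$ be the direction of the edge with index $w$. If $pxq$ is the triangle of $w\in W$, then the six directions
\[
s_p,\quad s_x,\quad s_q,\quad m(w\sR),\quad m(w),\quad m(w\sL)
\]
appear in this counterclockwise order. This is seen at once by mapping $a,p,q$ affinely to $(0,0),(1,0),(0,1)$. The angle of $pxq$ at $q$ is the arc from $m(w\sR)$ to $m(w)$, and the angle at $p$ is the arc from $m(w)$ to $m(w\sL)$. Each contains a landmark. The arc between these two landmarks that contains $m(w)$ avoids $s_p$. Its ends are outside $[u_1,u_{2P}]$, so it avoids this whole interval.

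Order the directions outside $[u_1,u_{2P}]$ counterclockwise, starting after $u_{2P}$. In this linear order, all steep landmarks precede all flat ones, and each $m(w)$ with $w\in W$ lies between two landmarks. We call $w$ and its edge \emph{flat} if $m(w)$ lies between two flat landmarks, \emph{steep} if it lies between two steep landmarks, and \emph{mixed} otherwise. In the mixed case, $m(w)$ comes after all steep landmarks and before all flat ones. As a landmark separates each word from each of its children, we obtain the following for words in $W$.
\begin{itemize}
\item[(D)] \emph{If $w$ is not steep, then $w\sL$ is flat. If $w$ is not flat, then $w\sR$ is steep.}
\end{itemize}

A flat edge $vv'$ has a slope of absolute value at most $u_1/10$, so
\[
|Y_v-Y_{v'}|\le\tfrac{u_1}{10}\max\{X_v,X_{v'}\}\le\tfrac1{10}\max\{Y_v,Y_{v'}\}.
\]
Thus $Y_v$ and $Y_{v'}$ differ by a factor of at most $10/9$. In the same way, the $X$-coordinates of the ends of a steep edge differ by a factor of at most $10/9$. Since $(10/9)^4<2$, inequality~\eqref{eq:spokes} implies the next fact.
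\begin{itemize}
\item[(E)] \emph{The ends of a steep edge are not joined by a path of at most three flat edges.}
\end{itemize}

\noindent\emph{A subtree of flat edges.}
By (D), the word $\sL$ is flat or the word $\sR$ is steep. These cases are symmetric. Indeed, exchanging the two coordinates and reversing the order of the vertices swaps $\sL$ with $\sR$ and flat with steep, and it preserves $W$ and properties (i)--(iii). So assume that $\sL$ is flat.

Let $w$ be a flat word whose children and grandchildren belong to $W$. We claim that both children of $w$ are flat. For $w\sL$, this is (D). Let $pxq$ be the triangle of $w$ and $xyq$ that of $w\sR$. The edges $pq$ and $px$ are flat, so $xq$ is not steep by (E). If $xq$ were mixed, then by (D) the edge $xy$ would be flat and $yq$ would be steep. The path $y,x,p,q$ would then contradict (E). Hence $xq$ is flat, as claimed.

For every $u\in W(b,h)$, the word $\sL u$, its children, and its grandchildren belong to $W$. By induction, $\sL u$ and its children are flat. Therefore $z(u)=m(\sL u)$ satisfies (L1) over the set of slopes of the flat landmarks.

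\medskip\noindent\emph{The step lengths.}
Let $u\in W(b,h)$ and let $pxq$ be the triangle of $\sL u$. Computing $Y_q-Y_p$ in two ways gives
\[
z(u)\,(X_q-X_p)=z(u\sL)\,(X_x-X_p)+z(u\sR)\,(X_q-X_x),
\]
and hence
\[
\frac{\eta(u)}{\delta(u)}=\frac{X_p-X_x}{X_x-X_q}=\frac{X_p/X_x-1}{1-X_q/X_x}.
\]
Put $\rho=s_x/s_p$. The edges $px$ and $xq$ are flat, so $\frac9{10}\rho\le X_p/X_x\le\frac{10}9\rho$ and $0<X_q/X_x\le\frac{10}9\cdot\frac1{2\alpha}\le\frac19$. It follows that $\rho/2\le\eta(u)/\delta(u)\le2\rho$. By~\eqref{eq:spokes}, this is (L2).

Thus $z$ is a $(b,h)$-labeling over a set of at most $N$ reals, which is separated by (iii). Lemma~\ref{lem:tree} gives $N\ge2^{j+1}$, contrary to the definition of $j$.
\end{proof}

\section{Planar 3-Trees}
\label{sec:graphs}

The forbidden sets depend on the slopes of the drawing, and a graph cannot prescribe the directions of its edges. In this section, we overcome both problems by placing many copies of $\Pi$ around one apex. We keep the parameters of Section~\ref{sec:patterns} and set
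\[
K=M^{P+1},\qquad Q=KM+1,\qquad n=16NQ^2 .
\]
Let $d$ be any positive multiple of $Q^n$, and let $k=Nd$.

\subsection{Construction}

For $\ell=0,\dots,n$, cut $[0,d]$ into $Q^\ell$ intervals of equal length, the \emph{blocks of level $\ell$}. A block of level $\ell<n$ is cut into $Q$ blocks of the next level by $KM$ integers, its \emph{division points}. We partition these into $K$ \emph{groups} of $M$ consecutive division points. A \emph{plan} selects $P$ points from every group of every block of level less than $n$.

Each plan defines a \textbf{gadget}. Start with a cycle $v_0v_1\dots v_d$. For every selected set of $P$ points, add a copy of $\Pi$ on the corresponding vertices, respecting their order. Different groups of one block occupy disjoint intervals, and the copies of deeper levels lie strictly between consecutive division points or outside the block. So the copies are vertex-disjoint and their edges are non-crossing. Add further chords to triangulate the cycle. Then add an apex $a$ adjacent to all $v_i$, and take the counterclockwise triangle $av_0v_d$ as the outer face. This is a plane 3-tree: if $v_iv_{i'}v_{i''}$ with $i<i'<i''$ is a triangle of the triangulated cycle, then $v_{i'}$ is inserted into $av_iv_{i''}$.

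Every triangle $pxq$ of a copy of $\Pi$ is a face, and we \textbf{pad} it as follows. Insert a vertex into it, and then insert $d-1$ more vertices, each into the current face inside $pxq$ that is incident with $pq$. This adds $d$ edges inside the angle at $p$, $d$ edges inside the angle at $q$, and one edge at $x$. The gadget is now complete. Its outer vertices have degree at most $d+1$, and the padding vertices have degree at most four. Every other vertex has degree at most $(d+1)+2(b+4)d+1\le(2b+10)d$.

Finally, take a large \textbf{host}, a plane 3-tree in which every new vertex is joined to the three most recent ones. It has maximum degree six. For every plan, fill two inner faces of the host with the gadget of this plan, preserving the orientation and using each face at most once. We obtain a planar 3-tree $G_{N,d}$ of maximum degree at most $(2b+10)d$.

\subsection{Ranks}

Let $S$ be any set of $k$ directions. Choose one landmark in every $d$-th gap of $S$, which gives a set $F$ of $N$ landmarks. Fix an increasing continuous function $\varphi\colon\mathbb R\to\mathbb R$ with $\varphi(r+k)=\varphi(r)+\pi$ such that the angles $\varphi(0),\dots,\varphi(k-1)$ represent the directions of $S$. A \emph{rank sequence} is a sequence of integers
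\[
r_0<r_1<\dots<r_d\qquad\text{with }0\le r_0<k\text{ and }r_d<r_0+k .
\]
Later, $\varphi(r_i)$ will be the direction of the edge $av_i$.

Fix a rank sequence and a block $[i,i']$ of level $\ell<n$. Its division points are $i+t\tau$ for $t=1,\dots,Q-1$, where $\tau=d/Q^{\ell+1}$. Round $r_i$ and $r_{i'}$ down to multiples $x$ and $y$ of $\tau/8$, and put $\mu=(y-x)/Q$. The \emph{cell} of the $t$-th division point is the open arc
\[
\text{from }\ \varphi\bigl(x+(t-\tfrac12)\mu\bigr)\ \text{ to }\ \varphi\bigl(x+(t+\tfrac12)\mu\bigr).
\]
Since $0<y-x<2k$, we have $0<M\mu<k$. So the $M$ cells of a group span an angle of less than~$\pi$, and Lemma~\ref{lem:forbidden} applies to them. We say that a plan \emph{traps} the block if, in at least one group of the block, the cells of the selected points form a forbidden set.

\begin{lemma}\label{lem:plan}
For every set $S$ of $k$ directions, there is a plan that, for every rank sequence and every level $\ell<n$, traps more than half of the blocks of level $\ell$.
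\end{lemma}

\begin{proof}
We treat each level separately. Let $m=Q^\ell$ be the number of its blocks. In every group, select a $P$-element subset uniformly and independently at random.

The cells of this level depend only on the rounded ranks of the $m+1$ block endpoints. These form an increasing sequence of multiples of $\tau/8$ in $[0,2k)$, and there are $16k/\tau=16NQm$ such multiples. The number of possible sequences is thus at most
\[
\binom{16NQm}{m+1}\le(16eNQ)^{m+1}\le Q^{4m}.
\]
Fix one of them. By Lemma~\ref{lem:forbidden}, each group selects a forbidden set with probability at least $M^{-P}$. So a block is not trapped with probability at most $(1-M^{-P})^K\le e^{-M}$, independently of the other blocks. The probability that at least $m/2$ blocks are not trapped is at most $2^me^{-Mm/2}$.

By the union bound, the selection fails for some sequence with probability at most $(2Q^4e^{-M/2})^m$. This is less than $1$, because $Q\le M^{P+3}$ and $16\le P\le\log M$.
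\end{proof}

Next, we show that the ranks of the division points often lie in the predicted cells. For a block as above, put $\mu_0=(r_{i'}-r_i)/Q$. We call the block \emph{regular} if
\[
|r_{i+t\tau}-(r_i+t\mu_0)|\le\mu_0/4\qquad\text{for }t=1,\dots,Q-1 .
\]
The existence of regular blocks follows from a standard entropy argument. It is here that we use that there are only $Nd$ ranks for the $d+1$ edges at the apex.

\begin{lemma}\label{lem:regular}
For every rank sequence, there is a level $\ell<n$ in which more than half of the blocks are regular. In a regular block, the direction $\varphi(r_{i+t\tau})$ lies in the cell of the $t$-th division point for every $t$.
\end{lemma}

\begin{proof}
Define the \emph{density} of a block $[i,i']$ as $(r_{i'}-r_i)/(i'-i)$, and let $\Phi_\ell$ be the average of the natural logarithm of the density over the blocks of level $\ell$. Then $\Phi_0\le\ln N$ and $\Phi_n\ge0$.

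Consider a block of level $\ell<n$. Let $p_1,\dots,p_Q$ be the fractions of $r_{i'}-r_i$ that fall on its $Q$ sub-blocks. The logarithm of the density of the block exceeds the average over its sub-blocks by
\[
D=\frac1Q\sum_{t=1}^Q\ln\frac{1}{Qp_t}.
\]
This is the relative entropy of the uniform distribution with respect to $(p_t)$. Pinsker's inequality~\cite{CT06} states that $D\ge2\bigl(\sum_{t\in J}p_t-|J|/Q\bigr)^2$ for every $J\subseteq\{1,\dots,Q\}$. Thus $D\ge0$ always, and $D>1/(8Q^2)$ if the block is not regular. If at least half of the blocks of every level $\ell<n$ were not regular, then we would have $\ln N\ge\Phi_0-\Phi_n\ge n/(16Q^2)=N$, which is false.

For the second statement, note that $\mu_0\ge\tau$, since the ranks are distinct integers. Rounding therefore changes $r_i+t\mu_0$ by less than $\mu_0/8$, and $\mu>7\mu_0/8$. In a regular block, we get $|r_{i+t\tau}-(x+t\mu)|<3\mu_0/8<\mu/2$.
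\end{proof}

\subsection{The Lower Bound}

We can now combine the three ingredients: forbidden sets, trapped blocks, and regular blocks.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that, for every sufficiently large $\Delta$, some planar 3-tree of maximum degree at most $\Delta$ has planar slope number at least
\[
\Delta\cdot2^{\,c\sqrt{\log^{(4)}\Delta}} .
\]
In particular, the largest planar slope number of a planar graph of maximum degree at most $\Delta$ is $\Omega(\Delta\log^{(4)}\Delta)$ and hence not $O(\Delta)$.
\end{theorem}

\begin{proof}
We first show that $G_{N,d}$ needs more than $k=Nd$ slopes. Suppose that it has a planar straight-line drawing whose edge directions lie in a set $S$ of $k$ directions. After a reflection, if necessary, the drawing has the same cyclic edge orders as the embedding that we constructed. Define $F$ and $\varphi$ from $S$ as above, and take the plan of Lemma~\ref{lem:plan}.

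The graph contains two copies of the gadget of this plan, and the outer face of the drawing belongs to at most one of them. Consider a copy to which it does not belong. This copy is drawn inside its triangle $av_0v_d$ with the intended embedding. The edges $av_0,\dots,av_d$ appear in counterclockwise order within an angle of less than $\pi$. So their directions are $\varphi(r_0),\dots,\varphi(r_d)$ for some rank sequence.

Every copy of $\Pi$ in the gadget is drawn with apex $a$ in the sense of Section~\ref{sec:patterns}, and this drawing is $F$-fat. Indeed, $F$ is disjoint from $S$. Moreover, a padded angle has $d$ edges in its interior, so it contains at least $d+1$ consecutive gaps of $S$ and thus a landmark.

By Lemmas~\ref{lem:plan} and~\ref{lem:regular}, some block is both trapped and regular. As it is trapped, the cells of one of its copies of $\Pi$ form a forbidden set. As it is regular, the spokes of this copy lie in these cells. This is a contradiction.

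It remains to choose $N$ and $d$. We have $h=2^{O(\log^2N)}$ and $\log P=O(h)$, so $\log\log M=N^5\log P=2^{O(\log^2N)}$. Furthermore, $\log\bigl((2b+10)Q^n\bigr)\le Q^4$ and $\log Q\le(P+3)\log M$. Together, these estimates give
\[
\log^{(4)}\bigl((2b+10)Q^n\bigr)=O(\log^2N).
\]
Hence, for a small constant $c'>0$ and all large $\Delta$, the choice $N=\bigl\lfloor2^{c'\sqrt{\log^{(4)}\Delta}}\bigr\rfloor$ satisfies $N\ge16$ and $(2b+10)Q^n\le\Delta$. Let $d$ be the largest multiple of $Q^n$ with $(2b+10)d\le\Delta$. Then $G_{N,d}$ has maximum degree at most $\Delta$, and $d\ge\Delta/(4b+20)=\Omega(\Delta/\log N)$. So $G_{N,d}$ needs $\Omega(\Delta N/\log N)$ slopes, and the theorem holds with $c=c'/2$.
\end{proof}

\section{Upward Planar Digraphs}
\label{sec:upward}

A planar drawing of a digraph is \emph{upward} if the $Y$-coordinate increases along every edge. An \emph{upward plane} digraph is an embedded digraph that has such a drawing with the given embedding. Following Klawitter and Zink~\cite{KZ23}, a \emph{consistent $k$-slope assignment} gives each edge one of $k$ upward directions so that the resulting rays at every vertex are distinct and appear in the order of the embedding. Every upward planar drawing with $k$ slopes induces one, and for trees the converse holds~\cite{KZ23}. We show that for plane 3-trees the converse fails by more than any constant factor.

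\begin{lemma}\label{lem:consistent}
Every plane 3-tree $G$ of maximum degree at most $\Delta$ can be oriented as an upward plane digraph that has a consistent $6\Delta$-slope assignment.
\end{lemma}

\begin{proof}
Let $k=6\Delta$ and measure angles in units of $\pi/k$. Following the construction of $G$, we assign integer angles with sum $k$ to the corners of each triangle that arises. We maintain that the angle at a corner is at least the number of faces of $G$ at this corner inside the triangle. The outer triangle gets the angles $2\Delta,2\Delta,2\Delta$.

When a vertex $x$ is inserted into a triangle, each old angle $\theta$ has to be split into two. Give each part its required amount, which is between $1$ and $\Delta$, and share the surplus as evenly as possible. Each part is then at most $\Delta+\theta/2$. In each new triangle, the two old corners receive at most $2\Delta+k/2=5\Delta$ in total. So the remaining angle at $x$ is at least $\Delta$, as required. The three angles at $x$ sum to $3k-k=2k$.

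Give the outer edges the directions of an equilateral triangle, chosen as odd multiples of $\pi/(2k)$. The angles then determine directions for all further edges, one insertion at a time. These are again odd multiples of $\pi/(2k)$, so there are at most $k$ of them and none is horizontal. Orient every edge upward. All angles are positive and sum to $2\pi$ around each inner vertex, so the assignment is consistent.

It remains to find an upward planar drawing, with no restriction on the slopes. Each triangle has the edge directions of an actual triangle, so it is not a directed cycle. Each inserted vertex $x$ has three angles smaller than $\pi$, so it has an incoming and an outgoing edge. Suppose that $x$ is inserted into a triangle with source $s$, sink $t$, and third vertex $v$. An edge from $x$ to $s$ would force edges from $x$ to $v$ and $t$, making $x$ a source. So the edge runs from $s$ to $x$, and by symmetry there is an edge from $x$ to $t$. We place $x$ inside the triangle, slightly higher or lower than $v$, as the edge between $v$ and $x$ requires.
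\end{proof}

An upward planar drawing is in particular a planar drawing of the underlying graph. So Theorem~\ref{thm:main} and Lemma~\ref{lem:consistent} yield the following.

\begin{corollary}
For every sufficiently large $\Delta$, there is an upward plane digraph of maximum degree at most $\Delta$ that has a consistent $6\Delta$-slope assignment, but whose upward planar straight-line drawings all use $\Omega(\Delta\log^{(4)}\Delta)$ slopes.
\end{corollary}

\section{Concluding Remarks}

We have shown that planar straight-line drawings cannot always be made with a number of slopes that is linear in the maximum degree, and that the linear bound first fails at treewidth three. The extra factor that we obtain grows very slowly, and we do not claim that it is optimal.

The main remaining question is whether some planar graphs need $\Delta^{1+\varepsilon}$ slopes for a fixed $\varepsilon>0$. Our proof only counts how many slopes of $S$ lie between two edges. It makes no use of the algebraic relations that the slopes of a triangulation must satisfy exactly, and these might give a much stronger bound. Our graphs also have many separating triangles, so it would be interesting to know whether 4-connected triangulations need superlinearly many slopes. Finally, one may ask which subclasses of planar partial 3-trees, beyond partial 2-trees and Halin graphs, admit drawings with $O(\Delta)$ slopes.

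\begin{thebibliography}{99}

\bibitem{ABLM19}
P.~Angelini, M.~A. Bekos, G.~Liotta, and F.~Montecchiani.
Universal slope sets for 1-bend planar drawings.
\emph{Algorithmica}, 81(6):2527--2556, 2019.

\bibitem{BMW06}
J.~Bar\'at, J.~Matou\v{s}ek, and D.~R. Wood.
Bounded-degree graphs have arbitrarily large geometric thickness.
\emph{Electron. J. Combin.}, 13:R3, 2006.

\bibitem{BKKP26}
M.~A. Bekos, E.~Katsanou, P.~Kindermann, and M.~E. Pavlidi.
How many slopes does polynomial area cost?
arXiv:2605.31098, 2026.

\bibitem{BM14}
B.~Bukh and J.~Matou\v{s}ek.
Erd\H{o}s--Szekeres-type statements: Ramsey function and decidability in dimension~1.
\emph{Duke Math. J.}, 163(12), 2014. arXiv:1207.0705.

\bibitem{CDDLM24}
S.~Chaplick, G.~Da~Lozzo, E.~Di~Giacomo, G.~Liotta, and F.~Montecchiani.
Planar drawings with few slopes of Halin graphs and nested pseudotrees.
\emph{Algorithmica}, 86, 2024. arXiv:2105.08124.

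\bibitem{CT06}
T.~M. Cover and J.~A. Thomas.
\emph{Elements of Information Theory}. Wiley, 2nd edition, 2006.

\bibitem{DESW07}
V.~Dujmovi\'c, D.~Eppstein, M.~Suderman, and D.~R. Wood.
Drawings of planar graphs with few slopes and segments.
\emph{Comput. Geom.}, 38(3):194--212, 2007.

\bibitem{GT94}
A.~Garg and R.~Tamassia.
Planar drawings and angular resolution: Algorithms and bounds.
In \emph{Proc. ESA 1994}, LNCS 855, pages 12--23. Springer, 1994.

\bibitem{JJKLTV13}
V.~Jel\'inek, E.~Jel\'inkov\'a, J.~Kratochv\'il, B.~Lidick\'y, M.~Tesa\v{r}, and T.~Vysko\v{c}il.
The planar slope number of planar partial 3-trees of bounded degree.
\emph{Graphs Combin.}, 29(4):981--1005, 2013.

\bibitem{KPP13}
B.~Keszegh, J.~Pach, and D.~P\'alv\"olgyi.
Drawing planar graphs of bounded degree with few slopes.
\emph{SIAM J. Discrete Math.}, 27(2):1171--1183, 2013. arXiv:1009.1315 (2010).

\bibitem{KZ23}
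J.~Klawitter and J.~Zink.
Upward planar drawings with three and more slopes.
\emph{J. Graph Algorithms Appl.}, 27(2), 2023. arXiv:2103.06801.

\bibitem{KMW14}
K.~Knauer, P.~Micek, and B.~Walczak.
Outerplanar graph drawings with few slopes.
\emph{Comput. Geom.}, 47(5):614--624, 2014.

\bibitem{LLMN13}
W.~Lenhart, G.~Liotta, D.~Mondal, and R.~I. Nishat.
Planar and plane slope number of partial 2-trees.
In \emph{Proc. Graph Drawing 2013}, LNCS 8242. Springer, 2013.

\bibitem{PP06}
J.~Pach and D.~P\'alv\"olgyi.
Bounded-degree graphs can have arbitrarily large slope numbers.
\emph{Electron. J. Combin.}, 13:N1, 2006.

\bibitem{WC94}
G.~A. Wade and J.-H. Chu.
Drawability of complete graphs using a minimal slope set.
\emph{Comput. J.}, 37(2):139--142, 1994.

\end{thebibliography}

\end{document}
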